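\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\vmin}{v_{\min}}
\newcommand{\vmax}{v_{\max}}
\newcommand{\vord}{v_{\mathrm{ord}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[From extrema to leaves]{A tree bijection for quartic Eulerian orientations that sends extrema to leaves}
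\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a bijection between labeled quadrangulations, the duals of quartic Eulerian orientations, and well-charged unary-binary trees. It sends local minima to right leaves and local maxima to left leaves, and it extends to trees of every charge. This proves an equidistribution observed by Bousquet-M\'elou and Elvey Price, in the stronger form conjectured by Albenque, Duchi and Schabanel, and solves the bijective problem raised by the latter authors. The main step holds in any genus and for any face degrees: on labeled maps, the numbers of local minima, of local maxima and of other vertices have the same joint distribution as the numbers of labels congruent to $0$, $1$ and $2$ modulo $3$.
\end{abstract}

\maketitle

\section{Introduction}

Many of the formulas found by Tutte for planar maps~\cite{Tut63} are now explained by bijections with trees, in a line of work that goes back in particular to Schaeffer~\cite{Sch98}. Much of the value of such a bijection lies in the parameters that it allows one to read on the tree. For maps carrying a model of statistical physics, few bijections are known, and fewer parameters are understood.

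This paper deals with the ice model, that is, with $4$-valent planar maps whose edges are oriented so that each vertex has two ingoing and two outgoing edges. These \emph{quartic Eulerian orientations} are dual to \emph{labeled quadrangulations}, whose vertices carry integers that vary by $\pm1$ along each edge. The faces oriented clockwise and counterclockwise become the local minima and the local maxima of the labels. After the first results of~\cite{BBDP17,EG18} on planar Eulerian orientations, Bousquet-M\'elou and Elvey Price counted these objects in~\cite{BE20}. In~\cite{BE25} they showed by a computation that the local minima of labeled quadrangulations are distributed like the right leaves of certain \emph{well-charged} unary-binary trees. Their data suggested that local maxima and left leaves could be added to this statement.

Albenque, Duchi and Schabanel~\cite{ADS26} gave the first bijection between the two families. It matches more generally the trees of positive charge with maps called \emph{patches}, and the trees of negative charge with \emph{D-patches}. It does not send extrema to leaves, even if only the minima are considered. In~\cite[Section~5.3]{ADS26}, they conjecture that the joint equidistribution holds for every charge, and they ask for a bijection that explains it.

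We prove this conjecture by constructing such a bijection (Theorems~\ref{thm:main} and~\ref{thm:patches}). The idea is to go through a third statistic, the labels modulo $3$. We first show that, after a small change, the decomposition of~\cite{ADS26} sends the three residue classes to the three kinds of leaves. We then transform the map itself, so that its local minima, its local maxima and its other vertices become the three residue classes (Theorem~\ref{thm:mod3}). This second step is the heart of the paper. It is a fixed product of elementary moves, and it uses neither planarity nor the degrees of the faces. As a consequence, we obtain the generating function of quartic Eulerian orientations counted by vertices, clockwise faces and counterclockwise faces.

Let us mention some related works. When the labels are the distances to a vertex, a relation between local maxima and the two color classes of a quadrangulation comes from the bijection of Ambj{\o}rn and Budd~\cite{AB13}, and was studied by Fusy and Guitter~\cite{FG17}. Theorem~\ref{thm:mod3} is a statement of the same kind, in which minima and maxima are followed simultaneously. One of our two moves is the usual flip of a height function. Performing flips level by level is in the spirit of Cameron and Fon-der-Flaass~\cite{CF95}, and our nested products are shaped like Sch\"utzenberger's evacuation, see~\cite{Sta09}. Finally, bijections for the subclass of orientations with no alternating vertex are given in~\cite{Bud25,Zon25}.

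\medskip
\textbf{Outline of the paper.} Section~\ref{sec:def} contains the definitions and the statements. Section~\ref{sec:colors} relates leaves to labels modulo $3$. Section~\ref{sec:sweeps} relates labels modulo $3$ to extrema and completes the proofs. In Section~\ref{sec:discuss}, we derive the generating functions and a further symmetry.

\section{Definitions}\label{sec:def}

\subsection{Well-charged trees}

In a \emph{unary-binary tree}, each vertex is a leaf, or has one child, or has a left and a right child. Vertices of the last two kinds are \emph{inner}. The \emph{size} of the tree is its number of binary vertices, and its \emph{charge} is its size minus its number of unary vertices. The tree is \emph{well-charged} if no inner vertex is the root of a subtree of charge $0$. We write $\cT^{(k)}$ for the set of well-charged trees of charge $k$, so that $\cT^{(0)}$ contains only the tree reduced to a leaf. In any other tree, a leaf is \emph{left}, \emph{right} or \emph{unary} according to whether it is a left child, a right child or an only child.

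\subsection{Labeled maps and patches}

A \emph{map} is a connected graph cellularly embedded in a closed oriented surface, up to orientation-preserving homeomorphism. It is \emph{planar} if the surface is the sphere. Maps are rooted at an oriented edge, whose tail is the \emph{root vertex}. The \emph{root face} and the \emph{co-root face} lie respectively to the right and to the left of the root edge. The \emph{root corner} is the corner that precedes the root edge counterclockwise around the root vertex. We follow the contour of a face with the face on our right. Faces of degree $2$ and $4$ are \emph{digons} and \emph{quadrangles}, and a \emph{quadrangulation} is a planar map whose faces are all quadrangles.

A \emph{labeled map} is a map with at least one edge, together with a function $\ell$ from its vertices to $\Z$ that varies by $\pm1$ along each edge, the root edge going from $0$ to $1$. A vertex is a \emph{(local) minimum} if all its neighbors have a larger label, a \emph{(local) maximum} if they all have a smaller label, and is \emph{ordinary} otherwise. We call this the \emph{nature} of the vertex, and write $\vmin$, $\vmax$ and $\vord$ for the numbers of vertices of each nature.

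The next two families come from~\cite{BE20}. We use the conventions of~\cite{ADS26}.

\begin{defi}
Let $k\geq1$. A \emph{patch} of charge $k$ is a planar labeled map whose root face has degree $2k$ and carries only the labels $0$ and $1$, and whose other faces are quadrangles.

A \emph{D-patch} of charge $-k$ is a planar labeled map with $k$ digons, including the root face, whose other faces are quadrangles. The digons must be incident to the root vertex, and the neighbors of the root vertex must be labeled $1$. A vertex of a D-patch is \emph{free} if it is neither the root vertex nor one of its neighbors.

We denote these two sets by $\cP^{(k)}$ and $\cD^{(k)}$.
\end{defi}

\subsection{Results}

\begin{theo}\label{thm:main}
For $n\geq 1$, there is an explicit bijection between labeled quadrangulations with $n$ faces and trees of $\cT^{(1)}$ of size $n+1$, which sends local minima to right leaves, local maxima to left leaves and ordinary vertices to unary leaves.
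\end{theo}

This will follow from the case $k=1$ of the next statement. The restriction to free extrema in D-patches is the one proposed in~\cite[Section~5.3]{ADS26}.

\begin{theo}\label{thm:patches}
For $k\geq1$, there are explicit bijections $\cP^{(k)}\to\cT^{(k)}$ and $\cD^{(k)}\to\cT^{(-k)}$ which induce the following one-to-one correspondences:
\begin{center}
\begin{tabular}{c|c|c}
Trees & Patches & D-patches\\ \hline
inner vertices & edges & edges\\
right leaves & local minima & free local minima\\
left leaves & local maxima & free local maxima\\
unary leaves & ordinary vertices & other non-root vertices
\end{tabular}
\end{center}
\end{theo}

The key to both results is a property of all labeled maps.

\begin{theo}\label{thm:mod3}
There is an explicit bijection $\Theta$ from the set of labeled maps to itself, which preserves the genus, the degree of the root face and the number of faces of each degree, and has the following property. The local minima, the local maxima and the ordinary vertices of $\fm$ are in one-to-one correspondence with the vertices of $\Theta(\fm)$ whose label is congruent modulo $3$ to $0$, $1$ and $2$ respectively. Moreover, $\Theta$ permutes each set $\cP^{(k)}$.
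\end{theo}

By duality, this describes the joint distribution of clockwise and counterclockwise faces in planar Eulerian orientations with any prescribed vertex degrees.

\section{Warm-up: leaves and three-colorings}\label{sec:colors}

The decomposition in this section is that of~\cite[Section~4]{ADS26}, which builds on the subpatch contraction of~\cite{BE20}, and we keep the names of its types. The difference is that we apply it to colorings rather than to labelings, and that no vertex ever changes color. Since we need this precise form, we give a complete proof.

\subsection{Colored patches}

We use three colors $a$, $b$ and $c$. A coloring is \emph{proper} if adjacent vertices have different colors.

\begin{defi}
Let $k\geq1$. A \emph{colored patch} of charge $k$ is a properly colored planar map whose root vertex has color $a$, whose root face has degree $2k$ and carries only the colors $a$ and $b$, and whose other faces are quadrangles. Its \emph{$a$-corner} is its root corner, and its \emph{$b$-corner} is the next corner of the root face.

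A \emph{colored D-patch} of charge $-k$ is a planar map with $k$ digons, including the root face, all incident to the root vertex, and whose other faces are quadrangles. The root vertex, denoted by $*$, has no color. The other vertices are properly colored, and all neighbors of $*$ have color $c$.
\end{defi}

We also regard the map reduced to a vertex as the unique colored patch of charge $0$. Its only corner serves as $a$-corner and as $b$-corner, and its color, $a$ or $b$, will be imposed by the context.

\begin{lemm}\label{lem:lift}
In a patch, replace the labels congruent to $0,1,2$ modulo $3$ by $a,b,c$. In a D-patch, replace them by $a,c,b$ and erase the color of the root vertex. For each nonzero charge, this is a bijection onto colored patches or colored D-patches.
\end{lemm}

\begin{proof}
Start from a colored map, give color $a$ to its root vertex, and read the colors as residues. Give each oriented edge the increment $\pm1$ that is congruent to the variation of the residue. Around a digon or a quadrangle, the sum of the increments is an even multiple of $3$ of absolute value at most $4$, so it vanishes. Around the root face of a colored patch, the increments alternate. As the map is planar, they are thus the increments of a unique labeling that vanishes at the root vertex. This is the inverse construction.
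\end{proof}

\begin{prop}\label{prop:psi}
For $k\neq0$, there is an explicit bijection $\psi$ from the colored patches or colored D-patches of charge $k$ to $\cT^{(k)}$. It sends edges to inner vertices, and vertices of color $a$, $b$ and $c$ to right, left and unary leaves respectively.
\end{prop}

\subsection{Two reversible operations}

The first operation is Tutte's. If the root edge of a planar map is not a bridge, we may \emph{delete} it, and take as root corner the corner of the root vertex that contained it. Conversely, suppose that the root face has degree $2i$, and let $1\leq j\leq i$. To \emph{close a face of degree $2j$} is to draw a new root edge in the root face, from the root corner to the corner reached after $2j-1$ steps, in such a way that these steps lie on the new co-root face. The root face then has degree $2(i-j+1)$. The two operations are inverse to each other.

For the second operation, let $\fm$ be a properly colored planar map, with possibly one uncolored vertex whose neighbors all have color $c$. A \emph{cluster} is a connected component $K$ of the subgraph induced by the colors $a$ and $b$. Each face $f$ of the planar map $K$ is an open disc. A \emph{spoke} of $f$ is an edge of $\fm$ that lies in $f$ and has an end in $K$. Its other end has color $c$.

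\begin{lemm}\label{lem:ring}
Assume that $f$ has a spoke, and that the faces of $\fm$ incident to the spokes of $f$ are quadrangles. Then there is a color $\eps\in\{a,b\}$ such that the corners of $f$ containing a spoke are exactly those of color $\eps$.
\end{lemm}

\begin{proof}
Take two cyclically consecutive spokes, possibly equal, separated by $d$ steps of the contour of $f$. The first spoke, these steps and the second spoke form a walk of length $d+2$ along a quadrangle, and both ends of this walk have color $c$. Hence $d\leq2$, and $d\neq1$ because the coloring is proper. So $d\in\{0,2\}$, and the colors $a$ and $b$ alternate around $f$.
\end{proof}

In this situation, let $2i\geq0$ be the degree of $f$. The \emph{contraction} $\fm/f$ is the planar map obtained by shrinking the complement of $f$ to a single uncolored vertex $x$. The $i$ quadrangles for which $d=2$ become digons incident to $x$. The other faces lying in $f$ keep their degree.

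Conversely, let $\fn$ be a planar map with a vertex $x$ whose neighbors have color $c$, and whose incident faces are quadrangles and exactly $i$ digons. Let $f$ be a face of degree $2i$ of another planar map, colored alternately $a$ and $b$, and let $\eps\in\{a,b\}$. If $i\geq1$, the digons cut the cyclic sequence of edges around $x$ into $i$ nonempty \emph{bundles}. To \emph{insert} $\fn$ in $f$ is to draw $\fn\setminus\{x\}$ in $f$ and to attach the bundles, without crossings, to the $i$ corners of color $\eps$, one bundle per corner. The $i$ digons become quadrangles. The insertion is determined once we know the corner that receives one given bundle. If $i=0$, insertion simply gives color $\eps$ to $x$. By Lemma~\ref{lem:ring}, contraction and insertion undo each other.

\subsection{Proof of Proposition~\ref{prop:psi}}

Let $\fm$ be a colored patch or D-patch with root edge $e$. We decompose it into one component, or into a left and a right component. In types II.3 and II.4, the decomposition produces a colored patch $\fp$, a colored D-patch $\fd$ and a color $\eps$, and we use the following rule:
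\begin{equation}\label{eq:rule}
\text{$\fp$ is the right component if $\eps=a$, and the left component if $\eps=b$.}
\end{equation}
The ordered pair of components thus determines $\eps$.

\medskip
Suppose first that $\fm$ is a colored patch of charge $k\geq1$.

\smallskip\noindent
\emph{Type II.1: $e$ is a bridge.} Removing $e$ leaves two colored patches. The right one contains the root vertex and is rooted so that $e$ was in its $a$-corner. The left one is rooted so that $e$ was in its $b$-corner. Each pair of colored patches of charges $i_1,i_2\geq0$ with $i_1+i_2+1=k$ is obtained once.

\smallskip\noindent
\emph{Type I.1: $e$ is not a bridge, and the co-root face does not carry the color $c$.} Deleting $e$ gives a colored patch of charge $k+1$. The inverse operation is to close a face of degree $4$.

\smallskip\noindent
\emph{Type II.3: the co-root face $F$ carries the color $c$.} Let $K$ be the cluster of $e$ and let $f$ be the face of $K$ that contains $F$. Write $2j\geq2$ for its degree. The root face of $\fm$ is a face of $K$ different from $f$, so Lemma~\ref{lem:ring} applies and provides $\eps$. Let $\fd=\fm/f$, with the contracted vertex as $*$ and the digon coming from $F$ as root face. It is a colored D-patch of charge $-j$. Erasing the contents of $f$ from $\fm$, and then deleting $e$, gives a colored patch $\fp$ of charge $i=k+j-1$.

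Conversely, take any $(\fp,\fd,\eps)$ with charges $i$ and $-j$, where $i-j+1=k$. Since $j\leq i$, we can close a face $f$ of degree $2j$ in $\fp$. Exactly one insertion of $\fd$ at the corners of color $\eps$ of $f$ places the root digon of $\fd$ along the new root edge. This inverts the decomposition.

\medskip
Suppose now that $\fm$ is a colored D-patch of charge $-k\leq-1$. If $e$ is a bridge, then $\fm$ is a single edge, because its root face is a digon. We send this map to the tree made of a unary vertex and a leaf, and its vertex of color $c$ to this leaf. Otherwise we delete $e$. We obtain a map $\fm'$ with $k-1$ digons, whose root face $F$ has degree $2$ or $4$. We recover $\fm$ from $\fm'$ by closing a face of that degree, so it is enough to decompose $\fm'$. When $F$ is a quadrangle, we write $(*,v,x,v')$ for its contour. The vertices $v$ and $v'$ have color $c$.

\smallskip\noindent
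\emph{Type I.2: $F$ is a digon.} Then $k\geq2$, and the only component is $\fm'$. It is an arbitrary colored D-patch of charge $-k+1$.

\smallskip\noindent
\emph{Type II.2: $F$ is a quadrangle and $x=*$.} A curve joining the two corners of $*$ inside $F$ separates the sphere. It cuts $\fm'$ into two colored D-patches, whose root faces are the two halves of $F$. The right one is the one that contains $v$. Conversely, any two colored D-patches can be glued at their root corners. Each pair of charges $-j_1,-j_2$ with $j_1+j_2=k+1$ is allowed, and each pair of maps with such charges is obtained once.

\smallskip\noindent
\emph{Type II.4: $F$ is a quadrangle and $x$ has a color $\eps\in\{a,b\}$.} Let $K$ be the cluster of $x$ in $\fm'$, and let $f$ be the face of $K$ that contains $F$. Write $2i\geq0$ for its degree. The vertex $*$ and all digons lie in $f$. No spoke is incident to $*$, hence none is incident to a digon, and Lemma~\ref{lem:ring} applies with the color $\eps$. Erasing the contents of $f$ gives a colored patch $\fp$ of charge $i$ with root face $f$. We root it so that its $\eps$-corner contains the corner of $F$ at $x$. Next, in $\fm'/f$, we merge $x$ with $*$ across $F$ and keep the root edge. This turns $F$ into two digons. We get a colored D-patch $\fd$ with $j=(k-1)+i+2$ digons, so that $i-j+1=-k$.

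Conversely, take any $(\fp,\fd,\eps)$ with charges $i\geq 0$ and $-j$, where $j=k+i+1$. List the digons of $\fd$ as $\delta_1,\dots,\delta_j$, counterclockwise around $*$ and starting from the root face. Split $*$ in two through its corners in $\delta_1$ and $\delta_{k+1}$. These two faces are distinct, so the map remains connected, and they merge into a quadrangle $F$. Call $*$ the vertex that keeps the root edge, and $x$ the other one. The digons incident to $x$ are $\delta_{k+2},\dots,\delta_j$, and there are $i$ of them. Insert this map in the root face of $\fp$, so that the $\eps$-corner receives the bundle containing the corner of $F$ at $x$. In the resulting map, the cluster of $x$ contains the contour of $\fp$, and its face containing $F$ is the root face of $\fp$. The two constructions are therefore inverse to each other.

\medskip
We define $\psi$ by induction on the number of edges. The patch of charge $0$ is sent to a leaf. For a map of one of the six types, $\psi(\fm)$ has a root vertex associated with $e$, and its subtrees are the images of the components. The possible charges are as follows, with $j,j_1,j_2\geq1$.
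\begin{center}
\begin{tabular}{c|l|c}
Type & Charges of the components & Charge of $\fm$\\ \hline
I.1 & $i\geq2$ & $i-1$\\
I.2 & $-j$ & $-j-1$\\
II.1 & $i_1\geq0$ and $i_2\geq0$ & $i_1+i_2+1$\\
II.2 & $-j_1$ and $-j_2$ & $-j_1-j_2+1$\\
II.3 & $-j$ and $i\geq j$, in either order & $i-j+1$\\
II.4 & $-j$ and $0\leq i\leq j-2$, in either order & $i-j+1$
\end{tabular}
\end{center}
Together with the single-edge D-patch, this lists exactly once each way of placing a unary or binary root above well-charged trees without creating the charge $0$. By induction, $\psi$ is a charge-preserving bijection that sends edges to inner vertices.

Finally, each colored vertex of $\fm$ goes to exactly one component and keeps its color. A component reduced to a vertex appears only in types II.1 and II.4. By construction and by~\eqref{eq:rule}, it is a right component if its color is $a$, and a left one if its color is $b$. The unary leaves come from single-edge D-patches and have color $c$. \qed

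\section{From extrema to colors}\label{sec:sweeps}

In this section the genus and the face degrees are arbitrary. Fix $n\geq1$, and let $\cH$ be the finite set of labeled maps with $n$ edges, where we now allow the root edge to go from $0$ to $1$ or from $1$ to $0$. By connectedness, all labels are at most $n$. \emph{Level $i$} is the set of vertices labeled $i$, and \emph{layer $i$} is the set of edges between levels $i$ and $i+1$. The vertices incident to layer $i$ are the non-maxima of level $i$ and the non-minima of level $i+1$.

We use the classical encoding of maps by permutations, with products read from right to left. Let $H$ be the set of \emph{darts}, or oriented edges. The involution $\alpha$ reverses darts, and $\varphi$ sends a dart to the next one along the face on its right. The cycles of $\alpha$, $\varphi$ and $\sigma=\varphi\alpha$ are the edges, the faces and the vertices, a dart being attached to its tail. Rooted maps correspond, up to renaming the darts, to pairs $(\alpha,\varphi)$ with a marked dart, where $\alpha$ is an involution without fixed points and $\langle\alpha,\varphi\rangle$ is transitive. If each dart receives the label of its tail, a labeling becomes a function $\ell:H\to\Z$ such that
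\begin{equation}\label{eq:label}
\ell(\alpha h)=\ell(\varphi h)=\ell(h)\pm1\qquad\text{for all }h\in H.
\end{equation}
We define two families of moves. The first changes only $\ell$, and the second only $\alpha$.

\subsection{Flips}

For $i\geq2$, the \emph{flip} $\tau_i$ replaces $\ell(v)$ by $2i-\ell(v)$ at every vertex $v$ whose neighbors all have label $i$.

\begin{lemm}\label{lem:flip}
The flip $\tau_i$ is an involution of $\cH$. It exchanges the minima of level $i-1$ with the maxima of level $i+1$. Every other vertex keeps its label, and also keeps its nature unless it lies in level $i$.
\end{lemm}

\begin{proof}
The relabeled vertices are exactly the minima of level $i-1$ and the maxima of level $i+1$. Their neighbors lie in level $i$ and are not relabeled. The ends of the root edge are not relabeled either, since each has a neighbor of label at most $1$.
\end{proof}

\subsection{Twists}

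For $i\geq1$, the \emph{twist} $\rho_i$ turns layer $i$ upside down. Informally, we cut out a thin neighborhood of this layer and exchange the labels $i$ and $i+1$ in it. We then glue it back after rotating each of its boundary components by one edge, so that the labels match again.

Formally, let $S$ be the set of darts of layer $i$. Write $\alpha=\alpha_0\alpha_1$, where $\alpha_1$ reverses the darts of $S$ and $\alpha_0$ reverses the other darts, and put $\gamma=\varphi\alpha_0$. For $s\in S$, let $\beta(s)$ be the first dart of the sequence $\gamma(s),\gamma^2(s),\dots$ that belongs to $S$. Then $\beta$ is a permutation of $S$, whose cycles are the boundary components mentioned above. We extend it by the identity outside $S$. The twist keeps $\varphi$, $\ell$ and the root dart, and replaces $\alpha$ by
\[
\alpha'=\alpha_0\alpha_1',\qquad\text{where}\quad\alpha_1'=\beta\alpha_1\beta^{-1}.
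\]

\begin{lemm}\label{lem:twist}
The twist $\rho_i$ is a bijection of $\cH$ and preserves the genus. The vertices that are not incident to layer $i$ are the same in $\fm$ and in $\rho_i(\fm)$, with the same darts, labels and natures. The permutation $\beta$ induces a bijection between the vertices incident to layer $i$ in $\fm$ and in $\rho_i(\fm)$, which exchanges the labels $i$ and $i+1$.
\end{lemm}

\begin{proof}
\emph{Labels.} For $s\in S$, the dart $\gamma(s)=\varphi(s)$ has label $2i+1-\ell(s)$. Outside $S$, the permutation $\gamma$ coincides with $\sigma$ and preserves labels. Hence $\beta$ exchanges the labels $i$ and $i+1$ on $S$. So does $\alpha_1$, and therefore so does $\alpha'_1$. It follows that $\alpha'$ is an involution without fixed points and that $\ell\circ\alpha'=\ell\circ\alpha$. Thus~\eqref{eq:label} still holds.

\emph{Connectedness.} A set of darts that is stable under $\varphi$ and $\alpha'$ is stable under $\alpha_0$ and $\alpha_1'$, since each of these sends $h$ to $h$ or to $\alpha'h$. It is then stable under $\gamma$, hence under $\beta$, hence under $\alpha_1=\beta^{-1}\alpha_1'\beta$ and under $\alpha$. So it is empty or equal to $H$, and $\rho_i(\fm)\in\cH$.

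\emph{Bijectivity.} The set $S$ and the permutations $\alpha_0$, $\gamma$ and $\beta$ are the same for $\fm$ and for $\rho_i(\fm)$. The inverse of $\rho_i$ is thus obtained by conjugating by $\beta^{-1}$ instead of $\beta$.

\emph{Vertices.} The permutations $\sigma=\gamma\alpha_1$ and $\sigma'=\varphi\alpha'=\gamma\alpha'_1$ both coincide with $\gamma$ outside $S$. They therefore have the same cycles disjoint from $S$. The nature of such a vertex is read from the labels $\ell(h)$ and $\ell(\varphi h)$ at its darts, and these are unchanged. The other cycles of $\sigma$ and $\sigma'$ correspond to the cycles of their first-return permutations on $S$, which are respectively
\[
\beta\alpha_1\qquad\text{and}\qquad\beta\alpha_1'=\beta(\beta\alpha_1)\beta^{-1}.
\]
So $\beta$ maps the cycles of the first onto those of the second, and we have seen that it exchanges the two labels. In particular, the numbers of vertices, edges and faces are preserved, and so is the genus.
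\end{proof}

Note that flips and twists preserve each face as a cycle of darts. Since $i\geq2$ for flips and $i\geq1$ for twists, they also preserve layer $0$, with the labels of its darts.

\subsection{Sweeps}

We arrange the moves in a single sequence $(s_m)_{m\geq3}$ by setting $s_{2i}=\tau_i$ and $s_{2i+1}=\rho_i$. For $m>2n$, the move $s_m$ is the identity. Hence the products
\[
\Sigma_m=s_m\,s_{m+1}\,s_{m+2}\cdots\qquad\text{and}\qquad\Lambda_m=\cdots\Sigma_{m+6}\,\Sigma_{m+3}\,\Sigma_m
\]
are finite, and define bijections of $\cH$. The \emph{sweep} $\Sigma_m$ starts above the map and travels down to $s_m$. In $\Lambda_m$, each sweep stops three moves earlier than the previous one.

Every move comes with a bijection between the old and the new vertices. To follow the vertices, we \emph{paint} them with $a$, $b$ and $c$, not necessarily properly, and let them carry their paint through the moves. The moves themselves do not depend on the paint. We say that a level \emph{reads} $(p,q,r)$ if its maxima are all painted $p$, its ordinary vertices $q$ and its minima $r$. Any of these three sets may be empty. Lemmas~\ref{lem:flip} and~\ref{lem:twist} give the following two rules, in which a dot stands for a set of vertices that is unaffected, and the levels not shown are unaffected.
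\begin{equation}\label{eq:rules}
\begin{array}{l|ccc}
 & \text{level }i-1 & \text{level }i & \text{level }i+1\\ \hline
\text{before }\tau_i & (\cdot,\cdot,p) & (r,r,r) & (q,\cdot,\cdot)\\
\text{after }\tau_i & (\cdot,\cdot,q) & (r,r,r) & (p,\cdot,\cdot)\\ \hline
\text{before }\rho_i & & (\cdot,p,p) & (q,q,\cdot)\\
\text{after }\rho_i & & (\cdot,q,q) & (p,p,\cdot)
\end{array}
\end{equation}
Each move changes the nature of some vertices in a way that we do not control. The point of~\eqref{eq:rules} is that this is harmless when the natures involved have the same paint.

Call a vertex \emph{$(2i+1)$-low} if its label is less than $i$. Call it \emph{$2i$-low} if its label is less than $i-1$, or if it is a non-minimum of level $i-1$. By the same two lemmas:
\begin{equation}\label{eq:low}
\begin{gathered}
\text{for $m'\geq m$, the move $s_{m'}$ preserves the set of $m$-low vertices,}\\
\text{and each of them keeps its darts, its label and its nature.}
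\end{gathered}
\end{equation}
In the next two statements, $(p,q)$ is either $(a,b)$ or $(b,a)$.

\begin{lemm}\label{lem:sweep}
Let $i\geq1$, and assume that every level $j\geq i$ reads $(p,c,q)$.
\begin{enumerate}
\item After $\Sigma_{2i+1}$, level $i$ reads $(p,p,p)$, level $i+1$ reads $(c,c,p)$, and every higher level reads $(q,c,p)$.
\item Assume moreover that $i\geq2$ and that the minima of level $i-1$ are painted $q$. After $\Sigma_{2i}$, the minima of level $i-1$ are painted $c$, level $i$ reads $(p,p,p)$, and every higher level reads $(q,c,p)$.
\end{enumerate}
\end{lemm}

\begin{proof}
We use descending induction on $i$. For $i\geq n+2$, all the levels concerned are empty. In general, the hypothesis of (2) holds at $i+1$, which gives the first line of the table below. We have $\Sigma_{2i+1}=\rho_i\Sigma_{2i+2}$ and $\Sigma_{2i}=\tau_i\Sigma_{2i+1}$, so the other two lines follow from~\eqref{eq:rules}. The first column and the last line are only needed for (2).
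\[
\begin{array}{l|cccc}
 & \text{level }i-1 & \text{level }i & \text{level }i+1 & \text{higher levels}\\ \hline
\text{after }\Sigma_{2i+2} & (\cdot,\cdot,q) & (p,c,c) & (p,p,p) & (q,c,p)\\
\text{after }\Sigma_{2i+1} & (\cdot,\cdot,q) & (p,p,p) & (c,c,p) & (q,c,p)\\
\text{after }\Sigma_{2i} & (\cdot,\cdot,c) & (p,p,p) & (q,c,p) & (q,c,p)
\end{array}
\]
This proves both claims.
\end{proof}

A sweep thus exchanges minima and maxima above the place where it stops, and leaves there a level with a single paint. Repeated sweeps do this for every level.

\begin{prop}\label{prop:sort}
Let $i\geq1$, and assume that every level $j\geq i$ reads $(p,c,q)$.
\begin{enumerate}
\item After $\Lambda_{2i+1}$, the levels $i,i+1,i+2,\dots$ are entirely painted $p,c,q,p,c,q,\dots$ respectively.
\item Assume moreover that $i\geq2$ and that level $i-1$ reads $(c,c,q)$. After $\Lambda_{2i}$, the levels $i-1,i,i+1,\dots$ are entirely painted $c,p,q,c,p,q,\dots$ respectively.
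\end{enumerate}
\end{prop}

\begin{proof}
We use $\Lambda_m=\Lambda_{m+3}\Sigma_m$ and descending induction on $m$. For large $m$, the levels concerned are empty.

(1) By Lemma~\ref{lem:sweep}(1), after $\Sigma_{2i+1}$ level $i$ is painted $p$, and the hypothesis of (2) holds at $i+2$ with $p$ and $q$ exchanged. So, after $\Lambda_{2i+4}$, the levels $i+1,i+2,i+3,\dots$ are painted $c,q,p,\dots$. Level $i$ is preserved by~\eqref{eq:low}.

(2) By Lemma~\ref{lem:sweep}(2) and~\eqref{eq:low}, after $\Sigma_{2i}$ level $i-1$ is painted $c$ and level $i$ is painted $p$. The hypothesis of (1) holds at $i+1$ with $p$ and $q$ exchanged. So, after $\Lambda_{2i+3}$, the levels $i+1,i+2,i+3,\dots$ are painted $q,c,p,\dots$. Levels $i-1$ and $i$ are preserved by~\eqref{eq:low}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mod3}}

Let $J$ be the involution of $\cH$ that replaces $\ell$ by $1-\ell$. It exchanges minima and maxima. We set
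\[
\Theta=J\,\Lambda_3\,J\,\Lambda_3.
\]
This bijection preserves the genus, the root dart and the faces. It also preserves layer $0$ with the labels of its darts, because $J$ is applied twice. Hence it permutes the maps rooted from $0$ to $1$, and $\Theta(\fm)$ belongs to $\cP^{(k)}$ if and only if $\fm$ does.

Paint the minima of $\fm$ with $a$, its maxima with $b$ and its ordinary vertices with $c$. Every level reads $(b,c,a)$. By Proposition~\ref{prop:sort}(1), after $\Lambda_3$ the levels $1,2,3,\dots$ are painted $b,c,a,\dots$. By~\eqref{eq:low}, the levels $j\leq0$ still read $(b,c,a)$.

After $J$, the latter have become the levels $j\geq1$, and they read $(a,c,b)$. After the second $\Lambda_3$, the levels $1,2,3,\dots$ are therefore painted $a,c,b,\dots$, and the other levels are unchanged. The last $J$ turns them into the levels $0,-1,-2,\dots$, and puts the other levels back in place. So each vertex of $\Theta(\fm)$ is painted $a$, $b$ or $c$ according to whether its label is $0$, $1$ or $2$ modulo $3$. \qed

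\begin{exam}
Consider three plane trees, each rooted at its only edge from $0$ to $1$: the path $A$ labeled $0,1,2,3$, the star $B$ with center $1$ and leaves $0,2,2$, and the path $C$ labeled $0,1,2,1$. The flip $\tau_2$ exchanges $A$ and $C$, and the twist $\rho_1$ exchanges $B$ and $C$. On these maps $\Theta=\rho_1\tau_2$, so that $A\mapsto B\mapsto C\mapsto A$. The triples $(\vmin,\vmax,\vord)$ of $A$, $B$ and $C$ are $(1,1,2)$, $(1,2,1)$ and $(2,1,1)$. These are indeed the sizes of the residue classes in $B$, $C$ and $A$.
\end{exam}

\subsection{The case of D-patches}

\begin{prop}\label{prop:D}
For $k\geq1$, there is an explicit permutation $\Theta_*$ of $\cD^{(k)}$ that preserves the number of edges and has the following property. The free minima, the free maxima and the other non-root vertices of $\fm$ are in one-to-one correspondence with the non-root vertices of $\Theta_*(\fm)$ whose label is congruent modulo $3$ to $0$, $2$ and $1$ respectively.
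\end{prop}

\begin{proof}
Let $J_*$ replace $\ell$ by $2-\ell$ at every vertex except the root vertex. The neighbors of the root vertex have label $1$, so $J_*$ is an involution of $\cD^{(k)}$. The root vertex and its neighbors are $4$-low, and the edges between them lie in layer $0$. Hence the moves $s_m$ with $m\geq4$ preserve these vertices and edges. As they also preserve the faces and the genus, they permute the finite set $\cD^{(k)}\cap\cH$. We set
\[
\Theta_*=J_*\,\Lambda_4\,J_*\,\Lambda_4.
\]

Paint the free minima with $a$, the free maxima with $b$, and the other non-root vertices with $c$. The levels $j\geq2$ read $(b,c,a)$, and the minima of level $1$, which are all free, are painted $a$. This is the hypothesis of Proposition~\ref{prop:sort}(2) at $i=2$, except for the paint of the free maxima of level $1$. These vertices are $4$-low, so we may repaint them with $c$ while $\Lambda_4$ is applied, and restore their paint afterwards. Thus, after $\Lambda_4$:
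\begin{itemize}
\item the levels $2,3,4,\dots$ are painted $b,a,c,\dots$;
\item in level $1$, the free maxima are painted $b$ and all other vertices are painted $c$;
\item the levels $j\leq0$, with the root vertex left out, still read $(b,c,a)$.
\end{itemize}

Now apply $J_*$. The minima of level $1$ are exactly the former free maxima of this level, so level $1$ reads $(c,c,b)$. The levels $j\geq2$ consist of free vertices, for which $J_*$ exchanges minima and maxima, so they read $(a,c,b)$. By Proposition~\ref{prop:sort}(2), after the second $\Lambda_4$ the levels $1,2,3,\dots$ are painted $c,a,b,\dots$, and the lower levels are unchanged. After the last $J_*$, the non-root vertices of levels $1,0,-1,\dots$ are painted $c,a,b,\dots$, and the levels $2,3,4,\dots$ are painted $b,a,c,\dots$. So the paints $a$, $b$ and $c$ correspond to the residues $0$, $2$ and $1$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:patches} and~\ref{thm:main}}

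Given a patch, apply $\Theta$, color the result as in Lemma~\ref{lem:lift}, and apply $\psi$. Each step is a bijection. By Theorem~\ref{thm:mod3}, the minima, maxima and ordinary vertices become the vertices of color $a$, $b$ and $c$. By Proposition~\ref{prop:psi}, these become the right, left and unary leaves. For a D-patch, do the same with $\Theta_*$. In this case Lemma~\ref{lem:lift} gives the colors $a$, $b$ and $c$ to the residues $0$, $2$ and $1$, in agreement with Proposition~\ref{prop:D}. Edges can be followed through a twist by identifying each of them with its dart of smaller label, and $\psi$ sends them to inner vertices. This proves Theorem~\ref{thm:patches}.

Adding an edge parallel to the root edge, just to its right, is a bijection from labeled quadrangulations with $n\geq1$ faces to patches of charge $1$ with $n$ quadrangles. It does not change the nature of any vertex. These maps have $n+2$ vertices, so they correspond to the trees of $\cT^{(1)}$ with $n+2$ leaves, that is, of size $n+1$. This proves Theorem~\ref{thm:main}. \qed

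\section{Discussions}\label{sec:discuss}

\subsection{Counting by minima and maxima}

We now use $a$, $b$ and $c$ as variables. Let $P_k$ and $D_k$ be the generating functions of $\cP^{(k)}$ and $\cD^{(k)}$, where $t$, $a$, $b$ and $c$ mark the four statistics of Theorem~\ref{thm:patches}, in this order.

\begin{coro}\label{cor:gf}
Let $\pi(z)=(z+a)(z+b)(z+c)$, and let $Z$ be the unique power series in $t$ such that
\[
Z+\sum_{n\geq1}\frac{t^{2n}}{n!^2}\,\partial_z^{2n-1}\big(\pi(z)^n\big)\Big|_{z=Z}=0.
\]
Then, for $k\geq1$,
\begin{align*}
P_k&=\sum_{n\geq0}\frac{t^{2n+k}}{n!\,(n+k)!}\,\partial_z^{2n+k-1}\big(\pi(z)^n(z+a)^k(z+b)^k\big)\Big|_{z=Z},\\
D_k&=\sum_{n\geq0}\frac{t^{2n+k}}{n!\,(n+k)!}\,\partial_z^{2n+k-1}\big(\pi(z)^n(z+c)^k\big)\Big|_{z=Z}.
\end{align*}
\end{coro}

\begin{proof}
By Theorem~\ref{thm:patches}, the series $T=\sum_{k\geq1}(P_kx^k+D_kx^{-k})$ counts the well-charged trees not reduced to a leaf, with $x$ marking the charge. Put $\Phi(z)=x(z+a)(z+b)+x^{-1}(z+c)$. Decomposing a tree at its root gives $T=Z+t\Phi(T)$, where $Z=-t\,[x^0]\Phi(T)$ does not depend on $x$. By Lagrange inversion,
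\[
T=Z+\sum_{m\geq1}\frac{t^m}{m!}\,\partial_z^{m-1}\big(\Phi(z)^m\big)\Big|_{z=Z}.
\]
The coefficients of $x^k$ and $x^{-k}$ give $P_k$ and $D_k$. The condition $[x^0]T=0$ gives the equation for $Z$, which determines its coefficients one after the other.
\end{proof}

Let $Q(g)$ count labeled quadrangulations with the weight $g^{\#\text{faces}}a^{\vmin}b^{\vmax}c^{\vord}$. Equivalently, it counts quartic Eulerian orientations by vertices, clockwise faces, counterclockwise faces and other faces. We have $Q(t^2)=P_1/t-ab$. With $s=a+b$, the first terms are
\begin{multline*}
\frac{Q(g)}{ab}=(s+2c)\,g+(2s^2+ab+10cs+6c^2)\,g^2\\
+(5s^3+7abs+44cs^2+20abc+66c^2s+20c^3)\,g^3+O(g^4).
\end{multline*}
The specialization $b=c=1$ of $Q$ was determined in~\cite[Theorem~1.2]{BE25}. By Theorem~\ref{thm:mod3} and Lemma~\ref{lem:lift}, the series $Q$ also counts properly three-colored quadrangulations, rooted from $a$ to $b$, by the number of vertices of each color.

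\subsection{A threefold symmetry}

The symmetry of $\pi$ suggests that ordinary vertices behave like extrema. For maps rooted at a global minimum, this holds exactly.

\begin{coro}
Let $\cN$ be the set of labeled maps with nonnegative labels, with a given genus and a given number of faces of each degree. The distribution of $(\vmin-1,\vmax-1,\vord)$ on $\cN$ is invariant under all permutations of the three coordinates.
\end{coro}

\begin{proof}
Let $N(a,b,c)=\sum_{\cN}a^{\vmin}b^{\vmax}c^{\vord}$. By~\eqref{eq:low}, $\Lambda_3$ permutes $\cN$, and $\Theta=\Lambda_3$ on this set. Hence $N(a,b,c)$ also counts $\cN$ with weights $a,b,c$ on the residues $0,1,2$.

Given $\fm\in\cN$, add $1$ to all labels, and attach in the root corner a new root edge coming from a new vertex labeled $0$. In the maps obtained, the root vertex has degree $1$ and is the only vertex with a nonpositive label. By~\eqref{eq:low}, all moves permute the set $\cN'$ of these maps. The old root vertex has become ordinary and the other vertices have kept their nature. So, if the new vertex is ignored, the polynomial that counts $\cN'$ by natures is $\frac ca N(a,b,c)$.

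Paint the minima with $a$, the maxima with $b$ and the ordinary vertices with $c$. Level $1$ contains no maximum, so it reads both $(b,c,a)$ and $(c,c,a)$. We can thus apply Proposition~\ref{prop:sort} with $\Lambda_3$ or with $\Lambda_4$, which gives
\[
\tfrac ca\,N(a,b,c)=N(b,c,a)=N(c,b,a).
\]
Dividing by $bc$, we see that $N(a,b,c)/(ab)$ is invariant under a $3$-cycle and a transposition.
\end{proof}

For instance, a uniform labeled quadrangulation with $n$ faces and nonnegative labels has on average exactly $1+n/3$ local minima, and as many local maxima.

\subsection{Final remarks}

On patches whose labels are all $0$ or $1$, every move is trivial and only types I.1 and II.1 occur. Our bijection therefore extends the one between unlabeled quadrangulations and fully positive trees in~\cite[Section~3]{ADS26}.

The transformations $\Theta$ and $\Theta_*$ do not decompose the map, and their sequence of moves is fixed in advance. The bijection $\psi$, on the other hand, is still recursive. We thus do not settle the other question of~\cite{ADS26}, which asks for a non-recursive construction. Theorem~\ref{thm:mod3} shows that, in looking for one that respects extrema, it is enough to respect the three colors.

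\end{document}
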